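\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Beauville structures and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fuertes and Jones proved that $L_2(q)$ and $SL_2(q)$ have strongly real
Beauville structures precisely when $q>5$, and that the simple Suzuki groups
$Sz(2^e)$ and Ree groups $R(3^e)$ have Beauville structures. We give a simpler proof.
The linear groups are treated together, using the fact that two of any three non-zero
elements of a finite field have a square ratio. The Suzuki and Ree groups are treated
together by counting fixed points, without characters or lists of maximal subgroups.
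\end{abstract}

\noindent{\bf Running head:} Beauville structures

\section{Introduction}

A Beauville surface of unmixed type is a rigid complex surface obtained as the quotient
of a product of two curves by a free action of a finite group $G$. Bauer, Catanese and
Grunewald~\cite{BCG05,BCG} reduced the construction of such surfaces to a problem about
$G$. By a {\sl triple\/} we mean three elements $x,y,z\in G$ with $xyz=1$, and by its
{\sl type\/} the list of their orders. A {\sl Beauville structure\/} on $G$ is a pair of
triples $(x_i,y_i,z_i)$, of types $(l_i,m_i,n_i)$ for $i=1,2$, such that
\begin{description}
\item[\rm(1)] each triple generates $G$;
\item[\rm(2)] $1/l_i+1/m_i+1/n_i<1$ for both values of $i$;
\item[\rm(3)] the identity is the only element conjugate both to a power of a member of
the first triple and to a power of a member of the second.
\end{description}
The structure is {\sl strongly real\/} if there are automorphisms $\alpha_1,\alpha_2$ of
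$G$, differing by an inner automorphism, such that $\alpha_i$ inverts $x_i$ and $y_i$.
In that case the surface is real.

A triangle group whose type violates (2) is soluble or isomorphic to $A_5$. For an
insoluble group $G\not\cong A_5$ it is therefore enough to find two generating triples
of {\sl coprime types}, meaning that $l_1m_1n_1$ is coprime to $l_2m_2n_2$. We will use
this to give a new proof of the following theorem of Fuertes and Jones~\cite{FJ}:

\begin{quote}\sl
The groups $L_2(q)$ and $SL_2(q)$ have strongly real Beauville structures for all
prime powers $q>5$, and no Beauville structures for $q\le5$. The groups $Sz(2^e)$ and
$R(3^e)$ have Beauville structures for all odd $e\ge3$.
\end{quote}

For the linear groups, the proof in~\cite{FJ} solves matrix equations, passes to a new
system whenever a certain field element fails to be a square, and then lifts from
$L_2(q)$ to $SL_2(q)$ in eight cases. Garion and Penegini~\cite{GP} and
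Garion~\cite{Gar} obtained Beauville structures on $L_2(q)$ from Macbeath's work on
traces~\cite{Mac}, and the types we use in $L_2(q)$ occur in their papers. The
additional difficulty in a strongly real structure is to make $\alpha_1$ and $\alpha_2$
agree modulo inner automorphisms. In \S3 we write down four triples in $SL_2(q)$, and
the pigeonhole principle supplies a suitable pair without telling us which. As in the
earlier proofs, generation follows from Dickson's theorem.

For the Suzuki and Ree groups, the proof in~\cite{FJ} quotes generating triples of types
$(2,4,5)$ and $(2,3,7)$, the character tables, and the lists of maximal subgroups.
Character theory and maximal subgroups are also the basis of the later results on all
finite simple groups by Guralnick and Malle~\cite{GM} and by Fairbairn, Magaard and
Parker~\cite{FMP}. Fairbairn~\cite{Fai} gave strongly real structures on the Suzuki
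groups, using $4\times4$ matrices and the maximal subgroups. Like him, we confine the
elements of a two-point stabiliser of odd order to one of the two triples. However, the
argument in \S\S4--5 covers both families at once, and needs only Sylow's theorems and
the description of the groups as doubly transitive groups. The generating pair in our
first triple is essentially that of Steinberg~\cite{Ste}, and the count in Lemma~4.5 is
of the kind used by Dickson and by Suzuki~\cite{Suz} to study subgroups.

\section{Special linear groups $SL_2(q)$}

Let $q$ be a power of a prime $p$. We use Dickson's theorem in the following weak form.

\begin{prop} {\rm\cite[II.8.27]{Hup}}
A proper subgroup of $L_2(q)$ fixes a point of the projective line over
$\overline{F}_q$, or is dihedral, or is isomorphic to a subgroup of $S_4$, $A_5$ or
$PGL_2(q_0)$, where $F_{q_0}$ is a proper subfield of $F_q$. \hfill$\square$
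\end{prop}

The next lemma is classical. The existence statement is due to Macbeath~\cite{Mac}, and
the matrix $XY-YX$ is familiar from J{\o}rgensen's work on Kleinian groups.

\begin{lemma}
Let $a,b,c\in F_q$ with $a^2\ne4$, and put $\kappa=4+abc-a^2-b^2-c^2$. Then $SL_2(q)$
contains a triple $(X,Y,Z)$ with traces $a,b,c$. The matrix $A=XY-YX$ has determinant
$\kappa$, and the commutator $XYX^{-1}Y^{-1}$ has trace $2-\kappa$. If $\kappa\neq0$
then conjugation by $A$ inverts both $X$ and $Y$.
\end{lemma}

\pf The matrices
\[
X=\begin{pmatrix}0&-1\\1&a\end{pmatrix},\qquad
Y=\begin{pmatrix}x&y\\ y+a(b-x)-c&b-x\end{pmatrix}
\]
satisfy $\tr Y=b$ and $\tr XY=c$, and the condition $\det Y=1$ is
\[x^2-axy+y^2-bx+(ab-c)y+1=0.\]
The quadratic part is non-degenerate since $a^2\ne4$, so a translation removes the
linear terms. A non-degenerate binary quadratic form over $F_q$ takes every value, so
there is a solution. Put $Z=(XY)^{-1}$.

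Fricke's trace identity says that $\tr XYX^{-1}Y^{-1}=2-\kappa$, whence
$\det A=\det(XYX^{-1}Y^{-1}-I)=\kappa$. Since $X^2=aX-I$ we have
$XA+AX=X^2Y-YX^2=aA$, so $AX=(aI-X)A=X^{-1}A$. Similarly $AY=Y^{-1}A$. \done

\begin{lemma}
Let $q>5$. Suppose that a triple as in Lemma~2.2 has $\kappa\ne0$, and that none of its
members maps to an involution in $L_2(q)$. Then either it generates $SL_2(q)$, or its
image generates a group isomorphic to a subgroup of $S_4$, $A_5$ or $PGL_2(q_0)$, where
$F_{q_0}$ is a proper subfield of $F_q$.
\end{lemma}

\pf A common eigenvector of $X$ and $Y$ over $\overline F_q$ would lie in the kernel of
$A$, so there is none. A triple generating a dihedral group must include an involution.
Finally, a subgroup mapping onto $L_2(q)$ has index at most $2$ in the perfect group
$SL_2(q)$, so it is the whole group. Now apply Proposition~2.1. \done

\section{Strongly real Beauville structures}

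Suppose that two generating triples for $SL_2(q)$, $q>5$, are given by Lemma~2.2 and
have coprime types. If $\kappa_1/\kappa_2=\lambda^2$ for some $\lambda\in F_q^*$, then
$A_1(\lambda A_2)^{-1}\in SL_2(q)$, so the automorphisms induced by $A_1$ and $A_2$
differ by an inner automorphism. The triples then form a strongly real Beauville
structure on $SL_2(q)$. So do their images in $L_2(q)$, since the types remain coprime.
It is therefore sufficient to find such a pair of triples.

\begin{thm}
If $q>5$ then $SL_2(q)$ and $L_2(q)$ have strongly real Beauville structures. If
$q\le5$ then neither group has a Beauville structure.
\end{thm}

\pf Let $q>5$ and $d=(2,q-1)$. For even $q$ put $r=q+1$ and $s=q-1$. For odd $q$ put
$r=(q+\epsilon)/2$ and $s=q-\epsilon$, where $q\equiv\epsilon=\pm1$ mod~$(4)$. Then $r$
is odd, and $r$, $s$ and $p$ are mutually coprime. Let $a$ and $b$ be the traces of
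elements of orders $r$ and $s$ in $SL_2(q)$. Then $a^2,b^2\ne4$, so these traces
determine the orders, and the images in $L_2(q)$ have orders $(q\pm1)/d$. Lemma~2.2
provides the following triples; the last two will be used only when $q$ is odd.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
triple & traces & type & $\kappa$\\ \hline
$T_a$ & $a,a,a$ & $(r,r,r)$ & $(a-2)^2(a+1)$\\
$T_b$ & $b,b,b$ & $(s,s,s)$ & $(b-2)^2(b+1)$\\
$V_a$ & $a,2,2$ & $(r,p,p)$ & $-(a-2)^2$\\
$V_b$ & $b,2,2$ & $(s,p,p)$ & $-(b-2)^2$\\ \hline
\end{tabular}
\end{center}

A matrix of trace $-1$ has order $3$, so $\kappa\ne0$ except for $T_a$ when $q=7$, a
triple we will not use. In particular the matrices of trace $2$ differ from $I$, so
they do have order $p$. No member of these triples maps to an involution, so
Lemma~2.3 applies.

First let $q=8$ or $q\ge13$. Then $(q-1)/d$ exceeds both $5$ and $\sqrt q+1$, so it
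exceeds the order of every element of $S_4$, $A_5$ and $PGL_2(q_0)$. Hence the triples
all generate $SL_2(q)$. The squares have index at most $2$ in $F_q^*$, so two of the
three elements
\[a+1,\qquad b+1,\qquad -1\]
have a square ratio. If $a+1$ and $b+1$ do, as always happens for even $q$, take $T_a$
and $T_b$. Otherwise take $T_a$ and $V_b$ if $a+1$ and $-1$ do, and take $V_a$ and
$T_b$ if $b+1$ and $-1$ do. In each case the types are coprime and $\kappa_1/\kappa_2$
is a square, as required.

For $q=7$, $9$ and $11$ we specify the pair. Since $PGL_2(3)\cong S_4$, the only groups
to be excluded in Lemma~2.3 are $S_4$ and $A_5$. The triple $T_b$ generates $SL_2(q)$,
because its image has type $(4,4,4)$ or $(6,6,6)$ and neither group contains such a
triple (in $S_4$ the elements of order $4$ are odd).

If $q=7$ or $11$, take $b=-3$ or $5$ respectively. Then $b^2=2$ or $3$, so $b$ is the
trace of an element of order $8$ or $12$, and $-(b+1)=3^2$ or $4^2$. The triple $V_a$
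generates since it contains an element of order $p>5$, so we use $V_a$ and $T_b$.

If $q=9$ then $r=5$, so $a^2+a=1$. Take $b=a-1$, which satisfies $b^2=2$ and so gives
order $8$. Then $(a+1)(b+1)=1$, so we can use $T_a$ and $T_b$ provided $T_a$ generates.
Its commutator has trace $2-(a+1)^3=b$, so its image generates a group with elements of
orders $4$ and $5$. This excludes $S_4$ and $A_5$.

Finally, for $q=2,3,4,5$ let $\ell=2,3,5,5$ respectively. Every generating triple for
$SL_2(q)$ or $L_2(q)$ has a member of order divisible by $\ell$. For $q\le3$ this is
because there is a quotient $C_\ell$. For $q=4,5$ there is a quotient $A_5$, and a
triple of elements of order at most $3$ generates a soluble group. The Sylow
$\ell$-subgroups have order $\ell$ and are conjugate, so condition~(3) fails. \done

\noindent{\bf Example 3A.} All three alternatives occur for $q=13$, where $r=7$ and
$s=12$. The choices $(a,b)=(7,4)$, $(8,4)$ and $(7,9)$ lead to the pairs $(T_a,T_b)$,
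$(T_a,V_b)$ and $(V_a,T_b)$ respectively.

\section{Generating the Suzuki and Ree groups}

From now on $G=Sz(q)$ or $R(q)$, where $q=p^e$ with $p=2$ or $3$ respectively, and
$e\ge3$ is odd. Permutations act on the right, and $\theta$ denotes the automorphism of
$F_q$ whose square is $x\mapsto x^p$. All we assume about $G$ is its standard
description, for which see~\cite{Suz,Tit} or~\cite[\S\S XI.3, XI.13]{HB}.

\begin{prop}
The group $G$ is simple, and acts doubly transitively on a set $\Omega$ of $q^2+1$ or
$q^3+1$ points respectively. For distinct points $0,\infty\in\Omega$ the following hold.
\begin{description}
\item[\rm(a)] $G_\infty=U\rtimes H$, where $U$ is a $p$-group acting regularly on
$\Omega\setminus\{\infty\}$, and $H=G_{0,\infty}$ is cyclic of order $q-1$.
\item[\rm(b)] An element of $H$ of order greater than $2$ fixes only $0$ and $\infty$.
An element of $G$ transposing $0$ and $\infty$ inverts every element of $H$.
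\item[\rm(c)] The elements of $U$ have coordinates $(a,b)$ or $(a,b,c)$ in $F_q$, and
the Frattini subgroup $\Phi$ of $U$ is given by $a=0$. On the first two coordinates the
multiplication is
\[(a,b)(a',b')=(a+a',\;b+b'+aa'^{\,\theta}),\]
and $H\cong F_q^*$ acts by conjugation as
$(a,b)\mapsto(\lambda a,\lambda^{1+\theta}b)$. \hfill$\square$
\end{description}
\end{prop}

Thus $H$ acts on $U/\Phi\cong F_q$ by multiplication. Let $m$ be the odd part of $q-1$,
so that $m=q-1$ if $p=2$ and $m=(q-1)/2$ if $p=3$. Let $M$ be the subgroup of order $m$
in $H$.

\begin{lemma}
Let $H\le K\le G$, and suppose that the order of $g\in K$ is not coprime to $m$. Then
the set of fixed points of $g$ is the image of $\{0,\infty\}$ under an element of $K$.
\end{lemma}

\pf Some power $g'$ of $g$ has prime order $\ell$ dividing $m$. Since
$|G:H|=|U|(|U|+1)\equiv2$ mod~$(m)$, the group $H$ contains a Sylow $\ell$-subgroup of
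$K$. After conjugating in $K$ we may assume that $g'\in H$. Then $g'$ fixes only $0$
and $\infty$, so $g$ preserves this pair and fixes no other point. It cannot transpose
them, since it does not invert $g'$. \done

\begin{lemma}
If a subgroup $K\le G$ contains $M$ and an element of $U\setminus\Phi$, and does not
fix $\infty$, then $K=G$.
\end{lemma}

\pf The image of $K\cap U$ in $U/\Phi\cong F_q$ is a non-zero subgroup invariant under
$M$. It has at least $m+1>q/2$ elements, so it is all of $U/\Phi$, giving $U\le K$. As
$K$ moves $\infty$ it is transitive, so it contains every conjugate of $U$. These
generate the simple group $G$. \done

The following known fact can be read off from the coordinates.

\begin{lemma}
Some element $u_0\in U\setminus\Phi$ is not conjugate in $G$ to its inverse.
\end{lemma}

\pf Let $u_0$ have first coordinates $(1,b)$, so that $u_0^{-1}$ has $(-1,1-b)$. An
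element inverting $u_0$ fixes its unique fixed point $\infty$, so it lies in $UH$.
Conjugation by an element of $U$ with first coordinate $x$ sends $(1,b)$ to
$(1,b+x^\theta-x)$. The element of $H$ must then have $\lambda=-1$, and
$\lambda^{1+\theta}=1$, so $1-2b=x^\theta-x$. This is impossible if $1-2b$ has non-zero
trace to $F_p$. For $p=3$ we can choose $b$ with this property, and for $p=2$ every $b$
has it since $e$ is odd. \done

Let $\cal C$ be the conjugacy class of $u_0$ in $G$. If $u\in\cal C$ then $u^2\ne1$, so
each of $u$ and $u^2$ fixes exactly one point.

\begin{lemma}
If $u\in\cal C$ fixes neither $0$ nor $\infty$, then $H$ and $u$ generate $G$.
\end{lemma}

\pf Let $K=\langle H,u\rangle$, and let $\omega$ be the fixed point of $u$. Suppose
that $K$ can move $\omega$ to $0$ or $\infty$; by symmetry we may take this to be
$\infty$. Then $K$ contains an element of $\cal C$ fixing $\infty$. This is conjugate to
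$u_0$ within $G_\infty$, so it lies in $U\setminus\Phi$, and $K=G$ by Lemma~4.3.

Suppose instead that the $K$-orbit of $\omega$ contains neither $0$ nor $\infty$. We
will obtain a contradiction by counting. By Lemma~4.2, $|K_\omega|$ is coprime to $m$.
Hence the normal Sylow $p$-subgroup $P$ of $K_\omega$ has index $1$, or possibly $2$ if
$p=3$. Also $|P|\ge3$, since $u\in P$.

We claim that at most a third of the elements of $K_\omega$ fix a second point. Such an
element has order dividing $(q-1)/m$, so if $K_\omega=P$ it is the identity, and the
claim holds. If $|K_\omega:P|=2$ it is the identity or an involution. By Sylow's theorem
the involutions of $K_\omega$ form a single class, contained in a coset $tP$ with
$t^2=1$, and their number $|P:C_P(t)|$ is a power of $3$. They do not fill this coset,
since $(tu)^2=1$ would mean that $t$ inverts $u$. So at most
$1+|P|/3\le|K_\omega|/3$ elements fix a second point, as claimed.

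Summing over the $|K:K_\omega|$ points in the orbit of $\omega$, we see that at least
$\frac23|K|$ elements of $K$ have exactly one fixed point. On the other hand the pair
$\{0,\infty\}$ has at least $|K|/(2q-2)$ images under $K$, and each image is the
fixed-point set of at least $q-3$ elements of $K$. Since $q\geq8$, at least
\[\frac{q-3}{2q-2}\,|K|>\frac13|K|\]
elements of $K$ have exactly two fixed points, a contradiction. \done

\section{Beauville structures on the Suzuki and Ree groups}

\begin{thm}
The groups $Sz(2^e)$ and $R(3^e)$ have Beauville structures for all odd $e\ge3$.
\end{thm}

\pf We will find one generating triple whose orders divide $m$, and another whose
orders are coprime to $m$. Let $N=|\Omega|=|U|+1$.

\smallskip

\noindent{\bf The first triple.} Let $S$ be the set of non-identity elements of order
dividing $m$. By Lemma~4.2 each of them fixes exactly two points, so
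$|S|=\binom N2(m-1)$. Let $D$ be the set of all elements sending $0$ to $\infty$, so
that $|D|=|U|(q-1)$. Each element of $S$ moves $N-2$ points, and $S$ is invariant under
conjugation, so double transitivity gives
\[|S\cap D|=\frac{|S|(N-2)}{N(N-1)}=\frac{(m-1)(|U|-1)}2 .\]
Each element of $D$ is uniquely a product $wv$, where $w$ transposes $0$ and $\infty$
and $v\in U$. A proportion $1/q$ of them have $v\in\Phi$. Hence the set $S'$ of
elements of $S\cap D$ with $v\notin\Phi$ satisfies
\[\frac{|S'|}{|D|}\ \ge\ \frac{m-1}{2(q-1)}\Bigl(1-\frac1{|U|}\Bigr)-\frac1q\ >\ \frac16 .\]
Indeed, in each family the middle expression increases with $q$; it equals $19/64$ for
$q=8$ and exceeds $0.19$ for $q=27$.

Let $k$ generate $M$. The six sets $k^iS'$, $0\le i\le5$, lie in $D$, so two of them
meet. Thus there are $x=k^j$, with $1\le j\le5$, and $y\in S'$ such that $xy\in S'$.
Since $e$ is odd, $m$ is coprime to $2$, $3$ and $5$, so $x$ generates $M$. Writing
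$y=wv$ and using the fact that $w$ inverts $x$, we get
\[x\cdot y^{-1}xy=xv^{-1}x^{-1}v .\]
This element lies in $U\setminus\Phi$, since $x$ fixes no non-identity element of
$U/\Phi$. As $y$ moves $\infty$, Lemma~4.3 shows that the triple $(x,y,(xy)^{-1})$
generates $G$. Its orders all divide $m$.

\smallskip

\noindent{\bf The second triple.} Let $h$ generate $H$, choose $u\in\cal C$ uniformly
at random, and let $j=1$ or $2$. The element $u^j$ has one fixed point and its
distribution is invariant under conjugation. By double transitivity it therefore sends
any given point to any given point (equal or not) with probability $1/N$. Hence the
expected number of fixed points of $hu^j$ is $1$.

Let $E_j$ be the event that the order of $hu^j$ is not coprime to $m$. By Lemma~4.2 this
forces $hu^j$ to have two fixed points, so $E_j$ has probability at most $1/2$. If $u$
fixes $\infty$ then both $E_1$ and $E_2$ occur, since $hu^j$ maps to a generator of
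$G_\infty/U$; the same holds if $u$ fixes $0$. Thus $E_1$ and $E_2$ overlap, and so
there is some $u\in\cal C$ for which neither occurs. This $u$ fixes neither $0$ nor
$\infty$, so by Lemma~4.5 the triple
\[\bigl(hu,\;u,\;(hu^2)^{-1}\bigr)\]
generates $G$. Its orders are all coprime to $m$, since $u$ is a $p$-element.

\smallskip

The two generating triples have coprime types, so they form a Beauville structure.
\done

Theorems~3.1 and~5.1 together give the theorem stated in \S1. As in~\cite{FJ}, we do not
claim that the structures on the Suzuki and Ree groups are strongly real.

\end{document}
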